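# A short proof of the pinning theorem for lines and polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Cheong, Goaoc and Rote proved that a minimal family of convex polytopes pinning a line in $\mathbb R^3$ has at most eight members, provided no facet is coplanar with the line, and at most six if the polytopes are also pairwise disjoint. We give a short proof of both bounds. An inversion turns the quadratic inequalities of the problem into linear ones, and the only outside results needed are Farkas' lemma and Carathéodory's theorem.

## 1. Introduction

A finite family of convex sets *pins* a line $\ell_0$ if $\ell_0$ is an isolated point of the space of lines meeting every member. The family is a *minimal pinning* if no proper subfamily pins $\ell_0$.

**Theorem 1** (Aronov, Cheong, Goaoc and Rote [1, Theorem 1]). *Let $\mathcal F$ be a minimal pinning of a line $\ell_0$ by convex polytopes in $\mathbb R^3$, no facet of which is coplanar with $\ell_0$. Then $|\mathcal F|\le 8$. If the polytopes are pairwise disjoint, then $|\mathcal F|\le 6$.*

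Both bounds are sharp, and for intersecting polytopes there is no bound without the hypothesis on facets [1]. For disjoint balls in $\mathbb R^3$ the corresponding bound is five [2].

**The previous proof.** The only earlier proof I know is the original one. For the bound eight, it embeds the space of lines as a quadric in $\mathbb R^5$ and characterizes the polyhedral cones that meet this quadric in an isolated point (the Isolation Lemma). It then proves four lemmas on cones, using the theorems of Helly and Steinitz and an induction on dimension, and finishes with a case analysis. For the bound six, it further classifies the minimal sets surrounding the origin in $\mathbb R^4$, and derives a list of sixteen types of minimal pinnings by lines orthogonal to $\ell_0$.

**What is new.** The contribution of this note is a simpler proof of all of Theorem 1. There are two main simplifications.

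* The inversion $w\mapsto w/q(w)$, where $q$ is the quadratic term shared by all the inequalities, lets us apply Farkas' lemma directly in $\mathbb R^4$. This replaces the embedding, the Isolation Lemma and the four cone lemmas.
* A short count of positive linear dependences gives eight and six together. This replaces Steinitz's theorem and both classifications.

The proof also gives the companion theorem on lines pinning lines [1, Theorem 2]; see Section 5. It does not reproduce the classifications, which are of independent interest.

**Credit.** Several ingredients already appear in [1]: the shared quadratic term, the distinction between first-order and higher-order pinning, the two kinds of dependent triples, and the splitting of a hyperplane section of $\{q=0\}$ into two planes. We prove what we need of them. Positive dependences are a classical tool [3], Lemma 2 is one step of Fourier–Motzkin elimination, and Lemma 4 is the usual limiting-direction argument from optimization.

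## 2. From polytopes to inequalities

Write points of $\mathbb R^3$ as $(y,z)\in\mathbb R^2\times\mathbb R$, and let $\ell_0$ be the vertical axis $y=0$. The lines near $\ell_0$ are
$$\ell(u)=\{(p+zv,\,z):z\in\mathbb R\},\qquad u=(p,v)\in\mathbb R^2\times\mathbb R^2\text{ near }0 .$$
A *constraint* with *normal* $n\in\mathbb R^2\setminus\{0\}$ and *height* $h\in\mathbb R$ is an inequality
$$n\cdot(p+hv)+c\det(p,v)\ \ge\ 0,\qquad\text{where } c\in\mathbb R .$$

**Lemma 2.** *Let $P$ be a polytope that meets $\ell_0$ and is an intersection of finitely many closed halfspaces whose boundary planes do not contain $\ell_0$. There is a finite set of constraints such that, for all small $u$, the line $\ell(u)$ meets $P$ if and only if $u$ satisfies them. If one of these constraints has height $h$, then $(0,h)\in P$.*

*Proof.* Choose $R$ with $P\subset\{|z|\le R\}$, and add $z\ge -R$ and $z\le R$ to the list of halfspaces. A halfspace in the list with vertical boundary contains $\ell_0$ in its interior. For small $u$ it therefore contains $\ell(u)\cap\{|z|\le R\}$, and we may ignore it.

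The remaining halfspaces are *floors* $z\ge h_j+m_j\cdot y$ and *ceilings* $z\le h_k+m_k\cdot y$. Substitute $y=p+zv$ and solve for $z$. For small $u$, the line $\ell(u)$ meets $P$ if and only if
$$\frac{h_j+m_j\cdot p}{1-m_j\cdot v}\ \le\ \frac{h_k+m_k\cdot p}{1-m_k\cdot v}\qquad\text{for every floor $j$ and ceiling $k$.}$$
Taking $u=0$ shows that $h_j\le h_k$. If $h_j<h_k$, the inequality holds for all small $u$. If $h_j=h_k=h$, then $P\cap\ell_0=\{(0,h)\}$, and clearing the positive denominators gives
$$(m_k-m_j)\cdot(p+hv)+\det(m_j,m_k)\det(p,v)\ \ge\ 0 .$$
This is vacuous if $m_j=m_k$, and is a constraint of height $h$ otherwise. ∎

A set of constraints *pins* if $u=0$ is an isolated solution. Two constraints are *opposite* if they have the same height and their normals point in opposite directions.

**Theorem 3.** *If a finite set $I$ of constraints pins, then some $J\subseteq I$ pins and satisfies one of the following:*

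1. *$|J|\le 6$;*
2. *$|J|\le 8$, the constraints in $J$ have at most five distinct heights, and two of them are opposite.*

*Proof of Theorem 1 from Theorem 3.* Let $I$ consist of the constraints that Lemma 2 gives for the members of $\mathcal F$, each labelled by its polytope. Then $I$ pins. The polytopes that supply the subset $J$ pin $\ell_0$, so by minimality they form all of $\mathcal F$. Hence $|\mathcal F|\le8$. If the polytopes are disjoint, then constraints of equal height come from the same polytope. In both alternatives $J$ has at most six heights, so $|\mathcal F|\le 6$. ∎

## 3. Linear parts and circuits

Write the constraints in $I$ as $f_i(u)\ge0$, where
$$f_i=a_i+c_i\,q,\qquad a_i(u)=n_i\cdot(p+h_iv),\qquad q(u)=\det(p,v).$$
Thus $a_i$ is a nonzero linear form and $q$ is a quadratic form on $\mathbb R^4$. The sign of $q$ is immaterial: replacing $q$ by $-q$ and every $c_i$ by $-c_i$ leaves the $f_i$ unchanged. For $J\subseteq I$, define the convex cone
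$$K_J=\{u\in\mathbb R^4: a_i(u)\ge0\text{ for all }i\in J\}.$$

**Lemma 4.** *A set $J$ pins if either*

*(a) $K_J=\{0\}$, or*

*(b) $q\le0$ at every solution of $J$, and $q>0$ on $K_J\setminus\{0\}$.*

*Proof.* If $J$ does not pin, it has nonzero solutions $u_k\to0$. Passing to a subsequence, we may assume that $u_k/\|u_k\|$ tends to a unit vector $d$. Dividing $f_i(u_k)\ge0$ by $\|u_k\|$ and taking limits gives $d\in K_J$, which contradicts (a). Under (b) we have $q(u_k)\le0$, hence $q(d)\le0$, again a contradiction. ∎

Call a nonempty set $S\subseteq I$ a *circuit* if the forms $a_i$, $i\in S$, have rank $|S|-1$ and satisfy a relation $\sum_{i\in S}\lambda_ia_i=0$ with all $\lambda_i>0$. The relation forces each of these forms to vanish on $K_S$. Therefore
$$K_S\text{ is a linear subspace of dimension }5-|S|. \tag{1}$$
In particular $|S|\le5$, and $|S|\ge2$ because $a_i\neq0$. We call circuits of sizes two and three *pairs* and *triples*.

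We use two standard facts [4, Chapter 7].

* *Farkas' lemma.* If finitely many affine functions on $\mathbb R^d$ are nowhere simultaneously nonnegative, then the constant $-1$ is a nonnegative combination of them.
* *Carathéodory's theorem.* A nonzero vector that is a nonnegative combination of given vectors is a positive combination of a linearly independent subset of them.

**Lemma 5.** *Let $b_i\in\mathbb R$ for $i\in I$. If the system $a_i(w)+b_i\ge0$ $(i\in I)$ has no solution, then there are a circuit $S$ and numbers $\lambda_i>0$ with*
$$\sum_{i\in S}\lambda_ia_i=0,\qquad \sum_{i\in S}\lambda_ib_i=-1 .$$

*Proof.* By the two facts, $-1=\sum_{i\in S}\lambda_i(a_i+b_i)$, where $\lambda_i>0$ and the affine functions $a_i+b_i$, $i\in S$, are linearly independent. Their span has dimension $|S|$ and contains the constants, so their linear parts have rank $|S|-1$. ∎

To describe triples, consider two types of two-dimensional subspaces of $\mathbb R^4$:
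$$A_h=\{u:p+hv=0\},\qquad B_n=\{u:n\cdot p=n\cdot v=0\}\quad(n\ne0).$$
They represent the lines through a point of $\ell_0$ and the lines in a plane containing $\ell_0$. The equations show that:

* $q$ vanishes on every $A_h$ and every $B_n$;
* two distinct subspaces of the same type meet only in $0$;
* $A_h\cap B_n$ is one-dimensional.

**Lemma 6.** *A pair consists of two opposite constraints. For a triple $S$, either all three heights equal some $h$ and $K_S=A_h$, or $K_S=B_n$ for some $n$.*

*Proof.* The relation $\sum\lambda_ia_i=0$ says that $\sum\lambda_in_i=0$ and $\sum\lambda_ih_in_i=0$. For a pair, this gives the claim at once.

Let $S=\{1,2,3\}$. If all heights equal $h$, then $A_h\subseteq K_S$. Otherwise we may assume $h_1\ne h_3$. The equation
$$\lambda_1(h_1-h_3)n_1+\lambda_2(h_2-h_3)n_2=0$$
shows that $n_1$ is a multiple of $n_2$. Then so is $n_3$, and $B_{n_2}\subseteq K_S$. In both cases equality follows from (1). ∎

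## 4. Proof of Theorem 3

### Case 1: $K_I=\{0\}$

By Lemma 4(a), it suffices to find a suitable $J$ with $K_J=\{0\}$.

Every $i\in I$ belongs to a circuit: apply Lemma 5 with $b_i=-1$ and all other $b_j=0$. Hence the subspaces $K_S$, taken over all circuits $S$, have intersection $K_I=\{0\}$.

*If some circuit $S$ has size at least four*, then $K_S$ is $\{0\}$ (when $|S|=5$) or a line (when $|S|=4$). In the latter case add, for each of the two rays of the line, a constraint whose linear part is negative on that ray. This gives $|J|\le6$.

*If two triples define distinct subspaces of the same type*, let $J$ be their union. Again $K_J=\{0\}$ and $|J|\le6$.

*Otherwise* all circuits are pairs or triples, and the triples define at most one subspace of each type. Choose one triple for each type that occurs. The intersection of these zero, one or two subspaces has dimension $4$, $2$ or $1$, respectively.

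As long as the intersection is nonzero, there is a circuit $S$ such that $K_S$ does not contain it. This circuit must be a pair, and adding it lowers the dimension by one. We end with a set $J$ that has $K_J=\{0\}$ and is one of the following:

| $J$ is the union of | constraints | heights |
|---|---|---|
| four pairs | $\le 8$ | $\le 4$ |
| one triple and two pairs | $\le 7$ | $\le 3+1+1$ |
| an $A$-triple, a $B$-triple and one pair | $\le 8$ | $\le 1+3+1$ |

Each satisfies the second alternative of the theorem.

### Case 2: $K_I\ne\{0\}$

We show that six constraints suffice. First,
$$q\text{ has no zero on }K_I\setminus\{0\}, \tag{2}$$
because the ray through such a zero would consist of solutions of $I$. Fix $x\in K_I\setminus\{0\}$, and choose the sign of $q$ so that $q(x)>0$.

**The inversion.** We claim that the *linear* system $a_i(w)+c_i\ge0$ $(i\in I)$ has no solution. Suppose that $w$ is a solution. Then so is $w_t=w+tx$ for every $t\ge0$, and $q(w_t)=t^2q(x)+O(t)$ is positive for large $t$. For such $t$, put
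$$u_t=\frac{w_t}{q(w_t)} .$$
Then $u_t\neq0$, and $u_t\to0$ as $t\to\infty$. Since $q(u_t)=1/q(w_t)$, we have
$$f_i(u_t)=\frac{a_i(w_t)+c_i}{q(w_t)}\ge0\qquad\text{for all }i\in I .$$
This contradicts the assumption that $I$ pins, and proves the claim.

Lemma 5 now gives a circuit $S$ and numbers $\lambda_i>0$ with
$$\sum_{i\in S}\lambda_if_i=-q .$$
So $q\le0$ at every solution of $S$. By Lemma 4(b), it remains to find $J\supseteq S$ such that $|J|\le6$ and $q>0$ on $K_J\setminus\{0\}$.

The subspace $K_S$ contains $x$, and $q(x)>0$. This rules out $|S|=5$, by (1), and $|S|=3$, by Lemma 6. If $|S|=4$, then $K_S=\mathbb Rx$, and we take $J=S$.

**The remaining case: $S$ is a pair.** Here $K_S$ is a hyperplane $n\cdot(p+hv)=0$. Fix a unit vector $e\perp n$. On $K_S$ we can write $p+hv=\xi e$ with $\xi\in\mathbb R$, and then
$$\det(p,v)=\det(p+hv,v)=\xi\det(e,v).$$
Thus $\xi$, $\eta=\pm\det(e,v)$ and $\zeta=e\cdot v$ are linear coordinates on $K_S$ in which $q=\xi\eta$. After changing the signs of both $\xi$ and $\eta$ if necessary, $x$ lies in the open wedge
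$$W=\{\xi>0,\ \eta>0\}\subset K_S .$$
Let $\partial W$ be its boundary in $K_S$. Every nonzero point of $\partial W$ is a positive multiple of a point in one of the sets
$$L_1=\{(1,0,\zeta):\zeta\in\mathbb R\},\qquad L_2=\{(0,1,\zeta):\zeta\in\mathbb R\},\qquad Z=\{(0,0,1),(0,0,-1)\}.$$
By (2), the inequalities $a_i\ge0$ $(i\in I)$ have no common solution in any of these sets. We show that at most four of them already exclude all three sets.

On $L_1$ the inequalities involve only the variable $\zeta$. So either a single inequality excludes $L_1$, or a lower bound and an upper bound on $\zeta$ together exclude it. The same holds for $L_2$. If one of the lines needs two inequalities, then their $\zeta$-coefficients have opposite signs, so they also exclude $Z$. Otherwise each line needs only one inequality, and two more exclude $Z$.

Add these at most four constraints to $S$ to form $J$. Then $K_J$ is a convex cone in $K_S$ that contains $x$ and meets $\partial W$ only in $0$.

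Suppose that some $d\in K_J\setminus\{0\}$ has $q(d)\le0$. Then $d\notin W$, and $d$ is not a multiple of $x$. The segment from $x$ to $d$ therefore meets $\partial W$ in a nonzero point. This is impossible, because the segment lies in $K_J$. So $q>0$ on $K_J\setminus\{0\}$, and $J$ pins.

This proves Theorem 3, and with it Theorem 1. ∎

## 5. Remarks

**Lines pinning lines.** Let $g$ be an oriented line through $(0,h)$ with direction $(e,s)$, where $e\ne0$. The side on which $\ell(u)$ passes $g$ is given by the sign of
$$\det\begin{pmatrix}e&p+hv&v\\ s&0&1\end{pmatrix}=\det(e,p+hv)+s\det(p,v).$$
So the requirement to meet $g$ or pass it on a prescribed side is a constraint. If two such constraints are opposite, their lines are both concurrent and coplanar with $\ell_0$. Theorem 3 therefore also gives [1, Theorem 2]: a minimal pinning of $\ell_0$ by oriented lines has size at most eight, and at most six if no two of the lines are simultaneously concurrent and coplanar with $\ell_0$.

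**Sharpness.** The following examples are instances of configurations in [1]. Intersect the wedge $|z-h|\le n\cdot y$ with a small axis-parallel cube centred at $(0,h)$. By the computation in Lemma 2, this polytope imposes the single linear constraint $n\cdot(p+hv)\ge0$.

Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. The eight choices $n\in\{\pm e_1,\pm e_2\}$, $h\in\{0,1\}$ give a minimal pinning of size eight. The normals $e_1,-e_1,e_1,e_2,-e_2,e_2$ at heights $1,\dots,6$ give a minimal pinning by six disjoint polytopes.
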